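\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\longthmtitle}[1]{\mbox{}\emph{(#1):}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{\bf\large Planar Safety Filters: Counting Undesired Equilibria\\ with a Winding Number}
\author{Claude}
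\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the equilibria that a safety filter based on a Control Barrier Function (CBF) adds to a globally asymptotically stable planar system. Mestres, Chen, Dall'Anese, and Cort\'es state that saddle points outnumber the asymptotically stable undesired equilibria by one for a bounded obstacle, and that the two numbers agree for a compact safe set. We make three contributions: (i) a short proof of this count, in which the equilibria appear as the crossings of one loop with a ray; (ii) an exact formula for every safe set with bounded boundary, which shows that the original statements hold precisely when the set in question has no holes; and (iii) a counterexample to the exclusion of limit cycles on which the original proof depends. Our proof uses no global information about the filtered trajectories and no tuning of the filter.
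\end{abstract}

\section{Introduction}

A safety filter corrects a nominal controller just enough to keep the state in a prescribed safe set. Control Barrier Functions (CBFs) turn this correction into a quadratic program~\cite{ames}. The correction can, however, cancel the nominal motion and leave the system at rest away from its goal. One then wants to know how many of these \emph{undesired equilibria} there are and how many of them are stable. For planar systems, Mestres, Chen, Dall'Anese, and Cort\'es~\cite{mcdc} relate the number of saddle points to the number of asymptotically stable ones. This paper gives an elementary proof of that relation, which we regard as the main theorem of~\cite{mcdc}.

\textbf{Literature review}. Undesired equilibria of CBF-based controllers are studied in~\cite{reis,tan}, and computed for linear planar plants with ellipsoidal obstacles in~\cite{cdc}. The count for general planar systems is~\cite[Propositions 4.9 and 4.10]{mcdc}.\footnote{All numbering and all comments refer to the arXiv version of~\cite{mcdc}.} Its proof, the only one we know of, is global. It first retunes the filter to bound the trajectories and exclude limit cycles, relying on~\cite{indep} to preserve the stability types. It then cuts the safe set along stable manifolds and locates one attractor in each piece. This takes a converse Lyapunov theorem, three auxiliary lemmas, a topological obstruction to global stabilization, and repeated use of the Poincar\'e--Bendixson Theorem.

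Our argument adapts classical ideas. Counting the zeros of a tangential vector field on the part of a boundary where the flow exits goes back to Morse~\cite{morse}; see~\cite{soa} for a related formula on nonsmooth regions. When the filter acts by orthogonal projection, our count is essentially the planar case of Morse's formula. We do not invoke that formula, because a direct argument is short and also covers oblique and underactuated filters. The homotopy in Lemma~\ref{lem:nominal} is the standard one for computing the index of an asymptotically stable equilibrium~\cite{kz,sontag}. In the CBF literature, the contraction toward the boundary near an undesired equilibrium appears in~\cite{indep} as an eigenvalue of the Jacobian. For linear plants with an affine constraint,~\cite{kiss} observes that the unstable direction is tangent to the boundary. Finally,~\cite{desa} applies the Poincar\'e--Hopf Theorem to obtain obstructions to the existence of CBFs.

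\textbf{Statement of contributions}. We work under the hypotheses of~\cite{mcdc} and use none of its results.
\begin{enumerate}
\item We prove the count on each closed boundary curve separately (Theorem~\ref{thm:main}). The proof needs two short lemmas and textbook properties of winding numbers. It covers degenerate equilibria as well as hyperbolic ones.
\item We deduce a formula for all safe sets with bounded boundary (Corollary~\ref{cor:global}). As written, the statements in~\cite{mcdc} allow sets with holes. We show that they fail for every such set and hold for all the others.
\item We show that the exclusion of limit cycles in~\cite[Proposition 4.5]{mcdc} fails already for a circular obstacle (Example~\ref{ex:cycle}). A proof of the count therefore has to avoid it.
\end{enumerate}

\section{Preliminaries}

This section fixes the notation and lists the facts on which the proof rests.

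\subsection{Notation}

We identify $\real^2$ with $\mathbb{C}$, so that vectors can be divided and multiplication by $i$ is a counterclockwise quarter turn. We write $\norm{\cdot}$ for the Euclidean norm, and $\norm{\bu}_G^2=\bu^\top G\bu$ for a positive definite matrix $G$. A function is of extended class $\mathcal{K}_\infty$ if it is an increasing homeomorphism of $\real$ that fixes $0$.

The only property of a \emph{saddle point} $\bx_*$ that we use is that it has two \emph{unstable branches}. These are disjoint trajectories $(-\infty,0]\to\real^2\setminus\{\bx_*\}$ that tend to $\bx_*$ as $t\to-\infty$. For a hyperbolic saddle, they are the two halves of the local unstable manifold. For the degenerate saddles admitted in~\cite{mcdc}, they are the two halves of the repelling center manifold.

\subsection{Winding numbers}

A \emph{loop} is a continuous map $z:\real/L\mathbb{Z}\to\mathbb{C}\setminus\{0\}$, where $L>0$. Its \emph{winding number} $w(z)$ is the net change of its argument over one period, divided by $2\pi$. We use three classical facts, cf.~\cite{fulton,hopf}.
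\begin{itemize}
\item[(W1)] We have $w(z_1/z_2)=w(z_1)-w(z_2)$, and $w$ is constant along homotopies of loops. In particular, $w(z_1)=w(z_2)$ if the segment from $z_1(s)$ to $z_2(s)$ avoids $0$ for every $s$.
\item[(W2)] Suppose that $z(s)$ lies on the negative imaginary axis for finitely many $s$, and that $\operatorname{Re}z$ changes sign at each of them. Then $w(z)$ is the number of these changes from $-$ to $+$, minus the number from $+$ to $-$.
\item[(W3)] Let $\gamma$ be a $C^1$ simple closed curve that avoids the origin and has nowhere vanishing derivative. Let $\sigma=1$ if the region it encloses lies on its left, and $\sigma=-1$ otherwise. Then $w(\gamma')=\sigma$ (the theorem of turning tangents). Also, $w(\gamma)=\sigma$ if $\gamma$ encloses the origin, and $w(\gamma)=0$ if it does not.
\end{itemize}

\subsection{Control barrier functions and safety filters}

Let $\dot\bx=f(\bx)+g(\bx)\bu$ be a plant with $\bx\in\real^2$ and $\bu\in\real^m$, and let $k$ be a nominal controller. The maps $f$, $g$, and $k$ are locally Lipschitz, and $\tilde f=f+gk$ is the nominal vector field. The safe set is $\Cc=\{h\ge0\}$, where $h:\real^2\to\real$ is $C^1$ and $\partial\Cc=\{h=0\}$. Fix $\alpha$ of extended class $\mathcal{K}_\infty$. The following standing hypotheses of~\cite{mcdc} are in force throughout.

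\begin{assumption}[Stable nominal system and strict CBF]\label{as:main}
The origin is globally asymptotically stable for $\dot\bx=\tilde f(\bx)$, and $h(\zero)>0$. Moreover, $h$ is a strict CBF: each $\bx\in\Cc$ admits an input $\bu$ with $\nabla h(\bx)^\top(f(\bx)+g(\bx)\bu)+\alpha(h(\bx))>0$.
\end{assumption}

Let $G(\bx)\in\real^{m\times m}$ be positive definite and continuous in $\bx$, and set $\eta=\nabla h^\top\tilde f+\alpha(h)$. The \emph{safety filter} $v$ minimizes $\norm{v}_G^2$ at each state, subject to $\eta+\nabla h^\top gv\ge0$. This is a projection onto a half-space, so the \emph{filtered system} is
\begin{equation}\label{eq:filtered}
\dot\bx=F(\bx):=\tilde f(\bx)+g(\bx)v(\bx),
\qquad
v=\begin{cases}
\zero, & \text{if }\eta\ge0,\\[2pt]
-\eta\,\dfrac{G^{-1}g^\top\nabla h}{\norm{g^\top\nabla h}^2_{G^{-1}}}, & \text{if }\eta<0.
\end{cases}
\end{equation}
The field $F$ is continuous on the open set $\Uc=\{\eta>0\}\cup\{g^\top\nabla h\neq\zero\}$, which contains $\Cc$ because $h$ is strict. Apart from continuity, the proof uses only the following immediate consequence of~\eqref{eq:filtered}:
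\begin{equation}\label{eq:dichotomy}
F=\tilde f\ \text{ where }\eta\ge0,
\qquad\qquad
\nabla h^\top F=-\alpha(h)\ \text{ where }\eta<0.
\end{equation}
An \emph{undesired equilibrium} is a zero of $F$ in $\Uc$ other than the origin.

\section{Problem Statement}

Suppose that~\eqref{eq:filtered} has finitely many undesired equilibria, each of which is a saddle point or is asymptotically stable. Let $N_s$ and $N_a$ be the numbers of each kind, and let $N=N_s+N_a$. The count stated in~\cite[Propositions 4.9 and 4.10]{mcdc} has two parts.
\begin{itemize}
\item[(A)] If the obstacle $\real^2\setminus\Cc$ is (nonempty,) bounded and connected, then $N$ is odd, $N_s=\frac{N+1}{2}$, and $N_a=\frac{N-1}{2}$.
\item[(B)] If $\Cc$ is compact and connected, then $N$ is even and $N_s=N_a=\frac N2$.
\end{itemize}
These conclusions are equivalent to $N_s-N_a=1$ and $N_s-N_a=0$, respectively. Both are therefore settled by solving one problem.

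\begin{problem}\label{prob}
Determine $N_s-N_a$ whenever $\partial\Cc$ is bounded.
\end{problem}

\section{Number and Stability Properties of Undesired Equilibria}

Since $h$ is strict, $\nabla h\ne\zero$ on $\partial\Cc$. Each compact connected component $\Gamma$ of $\partial\Cc$ is therefore a $C^1$ simple closed curve. We give it a unit-speed parametrization $\gamma$ with the safe set on the left, so that $i\gamma'=\nabla h(\gamma)/\norm{\nabla h(\gamma)}$. Define
\begin{equation}\label{eq:taunu}
\tau=\operatorname{Re}\frac{F(\gamma)}{\gamma'},
\qquad\qquad
\nu=\operatorname{Im}\frac{\tilde f(\gamma)}{\gamma'}=\frac{\eta(\gamma)}{\norm{\nabla h(\gamma)}}.
\end{equation}
Thus $\tau$ is the tangential component of the \emph{filtered} field, and $\nu$ is the normal component of the \emph{nominal} field. The proof computes the winding number of $\tau+i\nu$ in two ways, with one lemma for each.

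\subsection{Filtered and nominal dynamics along the boundary}

The first lemma relates the type of an equilibrium to the sign of $\tau$. Its opening claim is also part of~\cite[Lemma 4.1]{mcdc}.

\begin{lemma}\longthmtitle{Sign change at an undesired equilibrium}\label{lem:local}
Every undesired equilibrium $\bx_*$ lies on $\partial\Cc$. Suppose that $\bx_*=\gamma(s_*)$ is isolated among the equilibria on $\Gamma$. Then, at $s_*$, the function $\tau$ changes sign from $+$ to $-$ if $\bx_*$ is asymptotically stable, and from $-$ to $+$ if $\bx_*$ is a saddle point.
\end{lemma}

\begin{proof}
Since $F(\bx_*)=\zero\ne\tilde f(\bx_*)$,~\eqref{eq:dichotomy} gives $\eta(\bx_*)<0$. Hence $\nabla h^\top F=-\alpha(h)$ on a neighborhood $\Nc$ of $\bx_*$. Evaluating this at $\bx_*$ gives $h(\bx_*)=0$.

The same identity shows that $F$ is tangent to $\Gamma$ in $\Nc$, that is, $F(\gamma)=\tau\gamma'$ near $s_*$. Since $\bx_*$ is isolated, $\tau$ has a constant nonzero sign on each of two short arcs of $\Gamma$, one on either side of $\bx_*$. Each arc is thus traced by a trajectory, according to $\dot s=\tau(s)$.

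If $\bx_*$ is asymptotically stable, neither arc can be directed away from $\bx_*$. Hence $\tau$ changes from $+$ to $-$.

Let $\bx_*$ be a saddle point. Along trajectories in $\Nc$, we have $\dot h=-\alpha(h)$, so $|h|$ is nonincreasing. Along an unstable branch, $|h|\to0$ as $t\to-\infty$. Therefore $h=0$ on the branch at all sufficiently negative times, and the branch leaves $\bx_*$ along one of the two arcs. The two branches are disjoint, so they use different arcs. Both arcs are then directed away from $\bx_*$, and $\tau$ changes from $-$ to $+$.
\end{proof}

The second lemma is classical~\cite{kz,sontag}. We include its proof.

\begin{lemma}\longthmtitle{Winding of the nominal field}\label{lem:nominal}
We have $w(\tilde f(\gamma))=w(\gamma)$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the nominal flow. Every nominal trajectory tends to the origin, which is not on $\Gamma$, so $\phi_t$ fixes no point of $\Gamma$ for $t>0$. The loops
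\[
\frac{\phi_t(\gamma)-\gamma}{t}=\int_0^1\tilde f(\phi_{\rho t}(\gamma))\,d\rho
\]
therefore form a homotopy that starts from $\tilde f(\gamma)$ at $t=0$. Attraction to an asymptotically stable equilibrium is uniform on compact subsets of its basin, so $\norm{\phi_T(\gamma)}<\norm{\gamma}$ pointwise for some $T>0$. The segment from $\phi_T(\gamma)-\gamma$ to $-\gamma$ then avoids $0$. By (W1),
\[
w(\tilde f(\gamma))=w(\phi_T(\gamma)-\gamma)=w(-\gamma)=w(\gamma).\qedhere
\]
\end{proof}

\subsection{Equilibria on one boundary curve}

We can now prove the main result.

\begin{theorem}\longthmtitle{Count on a boundary curve}\label{thm:main}
Let Assumption~\ref{as:main} hold, and let $\Gamma$ be a compact connected component of $\partial\Cc$. Suppose that the equilibria on $\Gamma$ are finite in number and consist of $N_s(\Gamma)$ saddle points and $N_a(\Gamma)$ asymptotically stable points. Then
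\[
N_s(\Gamma)-N_a(\Gamma)=w(\gamma)-w(\gamma').
\]
This number is $0$ if $\Gamma$ encloses the origin. Otherwise, it is $1$ if the safe side of $\Gamma$ is the outer one, and $-1$ if it is the inner one.
\end{theorem}

\begin{proof}
Let $z=\tau+i\nu$ and $\tilde z=\tilde f(\gamma)/\gamma'$. By~\eqref{eq:dichotomy} and~\eqref{eq:taunu}, there are two possibilities at each point of $\Gamma$.
\begin{itemize}
\item If $\nu\ge0$, then $F=\tilde f\neq\zero$. The point is not an equilibrium, and $z=\tilde z\ne0$.
\item If $\nu<0$, then $F=\tau\gamma'$. The point is an equilibrium exactly when $\tau=0$, and both $z$ and $\tilde z$ lie in the open lower half-plane.
\end{itemize}
Hence $z$ is a loop that meets the negative imaginary axis exactly at the equilibria. Lemma~\ref{lem:local} and (W2) give
\[
w(z)=N_s(\Gamma)-N_a(\Gamma).
\]
In both cases, the segment from $z$ to $\tilde z$ avoids $0$. By (W1) and Lemma~\ref{lem:nominal},
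\[
w(z)=w(\tilde z)=w(\tilde f(\gamma))-w(\gamma')=w(\gamma)-w(\gamma').
\]
The three values follow from (W3).
\end{proof}

When $\partial\Cc$ is a single closed curve, this proves both parts of the count. If the curve encloses the obstacle, then the origin is outside and $N_s-N_a=1$, which is (A). If it encloses the safe set, then the origin is inside and $N_s-N_a=0$, which is (B).

\subsection{Safe sets with several boundary curves}

The hypotheses of (A) and (B) also allow several boundary curves. Adding their contributions solves Problem~\ref{prob}.

\begin{corollary}\longthmtitle{Count for a bounded boundary}\label{cor:global}
Let Assumption~\ref{as:main} hold and let $\partial\Cc$ be bounded. Suppose that there are finitely many undesired equilibria, each a saddle point or asymptotically stable. Let $c$ be the number of connected components of $\Cc$, and $b$ the number of bounded connected components of $\real^2\setminus\Cc$. Then
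\[
N_s-N_a=b-c+1.
\]
In particular:
\begin{enumerate}
\item under the hypotheses of {\rm(A)}, its conclusion holds if and only if the obstacle has no holes, that is, $c=1$;
\item under the hypotheses of {\rm(B)}, its conclusion holds if and only if the safe set has no holes, that is, $b=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The compact one-dimensional manifold $\partial\Cc$ consists of finitely many disjoint simple closed curves. They cut the plane into regions, and each curve separates a safe region from an unsafe one. Let $e=1$ if the unbounded region is safe, and $e=0$ otherwise.

Assigning to each curve the region immediately inside it is a bijection onto the bounded regions. The sign $\sigma$ in (W3) is $1$ exactly when that region is safe. Hence $\sum_\Gamma w(\gamma')=(c-e)-b$.

The curves that enclose the origin are nested. Since the origin is safe, their signs read $1,-1,1,\dots$ from the innermost outward, and their number is even exactly when $e=1$. Hence $\sum_\Gamma w(\gamma)=1-e$.

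The formula follows by summing Theorem~\ref{thm:main} over the curves. Finally, $b=1$ under the hypotheses of (A), and $c=1$ under those of (B).
\end{proof}

\section{Sets with Holes and Limit Cycles}

The proof is now complete. This section gives two examples that explain where we depart from~\cite{mcdc}. Both use the single integrator $f=\zero$, $g=G=\mathbf{I}_2$, with $\alpha(s)=as$ for some $a>0$, and the point $\bx_c=(2,0)$. For this plant, $h$ is a strict CBF as soon as $\nabla h\ne\zero$ on $\{h=0\}$. By~\eqref{eq:filtered}, the undesired equilibria are the boundary points at which $k$ is a negative multiple of $\nabla h$.

The first example shows that the exceptions in Corollary~\ref{cor:global} do occur.

\begin{example}\longthmtitle{Holes change the parity}\label{ex:holes}
Let $h(\bx)=(\norm{\bx}^2-1)(\norm{\bx}^2-4)$ and $k(\bx)=(-x_1,-2x_2)$. The obstacle is an annulus, which is bounded and connected. The filter is inactive on the inner circle. On the outer circle, the polar angle obeys $\dot\theta=-\sin\theta\cos\theta$, and $\dot h=-ah$ nearby. There are thus two hyperbolic saddles and two asymptotically stable equilibria. Hence $N=4$, contrary to (A).

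Next, let $h(\bx)=(16-\norm{\bx}^2)(\norm{\bx-\bx_c}^2-1)$ and $k(\bx)=-\bx$. The safe set is a disk with a hole, which is compact and connected. The only undesired equilibrium is $(3,0)$. Near it, $\dot h=-ah$, and the angle $\psi$ around $\bx_c$ obeys $\dot\psi=2\sin\psi$ on the boundary, so it is a hyperbolic saddle. Hence $N=1$, contrary to (B).\hfill$\triangle$
\end{example}

The proof of the count in~\cite{mcdc} relies on~\cite[Proposition 4.5]{mcdc}. That proposition asserts that, if the unsafe set has finitely many components, then $\Cc$ contains no limit cycle once $a$ is large enough. The second example disproves this. The obstacle pushes a slowly decaying spiral back outward on every turn.

\begin{example}\longthmtitle{A limit cycle for every large slope}\label{ex:cycle}
Let
\[
h(\bx)=\norm{\bx-\bx_c}^2-1,
\qquad
k(\bx)=(-\varepsilon x_1-x_2,\;x_1-\varepsilon x_2),
\qquad
\varepsilon=\tfrac1{250}.
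\]
Assumption~\ref{as:main} holds, and for every $a\ge6$ the system~\eqref{eq:filtered} has a limit cycle in $\Cc$. The Appendix contains the proof.\hfill$\triangle$
\end{example}

\section{Conclusions}

We have counted the undesired equilibria of a planar safety filter by pairing the tangential component of the filtered field with the normal component of the nominal one. The resulting loop crosses a ray counterclockwise at saddle points and clockwise at asymptotically stable equilibria. This proves the count of~\cite{mcdc} in every case in which it is true, and gives the correct value in the remaining cases. The argument applies to every choice of $\alpha$ and $G$ allowed by the hypotheses, whether or not limit cycles are present. Finding conditions that do exclude limit cycles around bounded obstacles is a natural next question.

\section*{Appendix}

\subsection*{Details for Example~\ref{ex:cycle}}

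We construct a return map on the segment $[3,4]\times\{0\}$. In this example, $F$ is locally Lipschitz away from $\bx_c$, and $\Cc$ is forward invariant because $\dot h\ge-ah$. On $\Cc$, formula~\eqref{eq:filtered} reads
\[
F=k+\lambda\bn,
\qquad
\bn=\frac{\bx-\bx_c}{\norm{\bx-\bx_c}},
\qquad
0\le\lambda=\frac{\max\{0,-\eta\}}{\norm{\nabla h}}\le\norm{k},
\]
where the last inequality uses $ah\ge0$.

Take polar coordinates $(r,\theta)$ with unit vectors $\be_r,\be_\theta$, so that $k=r(\be_\theta-\varepsilon\be_r)$. Note that $\norm{\bx-\bx_c}\ge|x_2|=r|\sin\theta|$. On $\Cc\cap\{r\ge\frac52\}$, we therefore have
\[
\bn^\top\be_r=\frac{r-2\cos\theta}{\norm{\bx-\bx_c}}\ge0,
\qquad
|\bn^\top\be_\theta|=\frac{2|\sin\theta|}{\norm{\bx-\bx_c}}\le\frac2r,
\]
and consequently
\begin{equation}\label{eq:polar}
\dot r\ge-\varepsilon r,
\qquad
\dot\theta\ge1-\frac{2\sqrt{1+\varepsilon^2}}{r}>\frac16 .
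\end{equation}
On the circle $r=4$, we have $h\ge3$. For $a\ge6$, this gives
\[
\eta=-2\varepsilon r^2+4\varepsilon x_1+4x_2+ah\ge-48\varepsilon-16+18>0.
\]
The filter is thus inactive on that circle, and $\dot r<0$ there.

Consider the trajectory from $(\rho,0)$ with $\rho\in[3,4]$. It stays in $\Cc\cap\{r<4\}$ for all $t>0$. Since $3e^{-12\pi\varepsilon}>\frac52$, the first inequality in~\eqref{eq:polar} keeps it in $\{r>\frac52\}$ up to time $12\pi$. By the second, it completes a turn before that time, arriving at a point $(P(\rho),0)$ with $\frac52<P(\rho)<4$. This point is safe, so $P(\rho)\ge3$.

The map $P:[3,4]\to[3,4)$ is continuous because $\dot\theta>0$. It is strictly increasing because these trajectories are graphs over $\theta$ that do not meet. The iterates $P^j(4)$ therefore decrease strictly to a fixed point of $P$. The orbit through that point is periodic and lies in $\Cc$, and the trajectory from $(4,0)$ spirals onto it. Hence it is a limit cycle.\hfill$\square$

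\end{document}
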